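\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\Eq{{\mathrm{Eq}}}
\def\ol#1{{\overline{#1}}}

\begin{document}

\title[The existence theorem for partial difference equations]
{The existence theorem for partial difference equations and for
equations over locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove the existence theorem for algebraic difference
equations with any number of operators. If $k$ is a field with $d$ commuting
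endomorphisms that extend to commuting endomorphisms of its algebraic
closure, then every irreducible difference polynomial over $k$ has a generic
solution in a difference field extension. This was obtained by Cohn in 1948
for $d = 1$ and by Bentsen in 1971 for $d = 2$, and the hypothesis on $k$
is necessary. The extension can be taken algebraically closed, and hence $k$
embeds in a difference field where all non-constant difference polynomials
have a zero. The main tool is that, for any torsion-free group $\Sigma$,
the action of $\Sigma$ on the rational function field $K(X\times\Sigma)$,
with $K$ algebraically closed, extends to the algebraic closure in exactly one
way up to conjugation. We show finally that the existence theorem holds
for non-commuting automorphisms as well, when they form a locally indicable
group. This applies in particular to all bi-orderable groups.
\end{abstract}

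\maketitle

\section{Introduction}

Let $k$ be a field with $d$ commuting endomorphisms and let
$P = k[X\times\N^d]$ be the ring of difference polynomials in a finite set $X$
of unknowns. A system of difference equations generates an ideal of $P$ which
is invariant under the shifts. La Scala and Levandovskyy \cite{LSL} developed
Gr\"obner bases for such ideals when $d = 1$ and proposed the extension
to partial difference ideals, which was carried out in \cite{LS}. To pass from
an invariant ideal to solutions in a difference field one needs, in addition,
an invariant {\em prime} ideal containing it. Solutions of this kind are those
of classical difference algebra \cite{Co2,Le}, and the corresponding ideals
are the ones used in the analysis of finite difference schemes \cite{GRB}.

The first question about them is whether a single equation has a solution.
For an irreducible differential polynomial this is easy, because the
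derivatives of the equation are linear in their leading variables. The shifts
of a difference equation, instead, all have the same degree. One has to choose
infinitely many roots, and the choices must be compatible with all the
operators. For $d = 1$ Cohn \cite{Co1} proved that this is always possible.
Bentsen \cite{Be} discovered that for $d\geq 2$ there are irreducible
polynomials with no solution, since the operators may fail to extend
to commuting operators of the algebraic closure $\ol k$. He proved that
for $d = 2$ there is no other obstruction. Both theorems are presented
in \cite[Chapter 7]{Le}. To our knowledge the case $d\geq 3$ has remained open,
even for equations with constant complex coefficients.

We settle the question for all $d$. If the operators extend to $\ol k$, then
every irreducible difference polynomial has a solution with the genericity
properties required by Cohn and Bentsen (Theorem \ref{main}). The solution lies
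in an algebraically closed difference field, so that the theorem can be applied
again. One obtains difference fields in which every non-constant difference
polynomial has a zero (Corollary \ref{fta}). The same proof solves systems
of $n$ equations in $n$ unknowns which determine two extreme points of their
stencil (Theorem \ref{square}). General systems behave quite differently.
Fields with two commuting automorphisms have no model companion, by a result
of Hrushovski (see \cite{Ki}), and solvability in $\Z^2$-indexed sequences
is undecidable \cite{PSW}.

We then remove the commutativity of the operators. A group is {\em locally
indicable} if each of its non-trivial finitely generated subgroups maps
onto $\Z$. Examples are free groups, torsion-free nilpotent groups, the group
generated by $t\mapsto t+1$ and $t\mapsto 2t$, and every group with a total
ordering invariant on both sides. The existence theorem holds for all of them
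(Theorem \ref{general}). This is an analogue for fields of the theorem
of Brodski\u{\i} \cite{Br} and Howie \cite{Ho} on equations over locally
indicable groups.

The natural approach is to regard one operator as time and to build the
solution layer by layer. At each step one has to amalgamate two algebraic
extensions of a field carrying the remaining $d - 1$ operators. When
$d - 1\geq 2$ this can be impossible, even over a purely transcendental field
(Example \ref{twist}). We avoid the difficulty by passing at once to the whole
algebraic closure. In Section 2 we show that the action of a torsion-free
group on a purely transcendental extension, whose variables it permutes freely,
extends to the algebraic closure uniquely up to conjugation. The specialization
argument used there is the one behind higher amalgamation of algebraically
closed fields, see \cite{CH,Hr}. In Section 3 we deduce the existence theorem
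for commuting operators. The general case is treated in Sections 4 and 5,
by an induction modelled on the one of Magnus, Brodski\u{\i} and Howie,
in which the step is a version of Cohn's prolongation of kernels \cite{Co2}.
Section 6 contains a consequence and some examples, and in Section 7
we indicate what is left open.


\section{Algebraic closures of $\Sigma$-fields}

Let $\Sigma$ be a group. A {\em $\Sigma$-field} is a field on which $\Sigma$
acts by automorphisms, not necessarily faithfully. We call it {\em closed}
if it is algebraically closed. The characteristic is arbitrary. If $K$ is
a $\Sigma$-field and $X$ is a set, we denote by $x(\sigma)$ the variable
$(x,\sigma)\in X\times\Sigma$. The action extends to the polynomial ring
$K[X\times\Sigma]$ and to its field of fractions $K(X\times\Sigma)$ by the rule
$\tau\cdot x(\sigma) = x(\tau\sigma)$. A polynomial is evaluated at a tuple
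$(\eta_x)_{x\in X}$ of a $\Sigma$-field extension by substituting
$\sigma\cdot\eta_x$ for $x(\sigma)$.

The fields in each argument are regarded as subfields of a large algebraically
closed field. We write $\ol E$ for the algebraic closure of $E$, and a product
of fields means their compositum. {\em Independent} always means algebraically
independent.

\begin{lemma}
\label{disjoint}
Let $K\subset L$ be algebraically closed fields and let $E\supset K$ be
independent from $L$ over $K$. Let $\cF$ be a non-empty family of algebraically
closed fields between $K$ and $L$. Then $L$ and $N = \prod_{F\in\cF}\ol{FE}$
are linearly disjoint over $L' = \prod_{F\in\cF} F$.
\end{lemma}

\begin{proof}
Suppose that $\sum_i a_i n_i = 0$, where the $a_i\in L$ are linearly
independent over $L'$, $n_i\in N$ and $n_1\neq 0$. After clearing denominators,
the $n_i$ are integer polynomials in elements $b_1,\ldots,b_q$ with
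$b_j\in\ol{F_jE}$ and $F_j\in\cF$. There are a finite subset $T$ of
a transcendence basis of $E/K$ and non-zero $c_j\in F_j[T]$ such that $c_jb_j$
is integral over $F_j[T]$. Put $c = c_1\cdots c_q$. The set $T$ is independent
over $L$ and the domain $D = L[T,1/c,b_1,\ldots,b_q]$ is integral over
$L[T,1/c]$. Hence $n_1$ divides in $D$ a non-zero $e\in L[T]$.

Since $K$ is infinite, there is a point of $K^T$ where $ce$ does not vanish.
Evaluation at this point extends to an $L$-homomorphism $\varphi:D\to L$.
We have $\varphi(c_j)\in F_j^*$, and $\varphi(c_jb_j)$ is algebraic over $F_j$.
Thus $\varphi(b_j)\in F_j$ and $\varphi(n_i)\in L'$. Now
$\sum_i a_i\varphi(n_i) = 0$ with $\varphi(n_1)\neq 0$, a contradiction.
\end{proof}

We use linear disjointness in the following way. Let $L,N$ be linearly
disjoint over $L'$ and $L_1,N_1$ over $L'_1$. Two isomorphisms $L\to L_1$ and
$N\to N_1$ which restrict to the same isomorphism $L'\to L'_1$ have a unique
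common extension $LN\to L_1N_1$. We say that they {\em glue}.

\begin{definition}
\label{closable}
Let $K$ be a closed $\Sigma$-field, $E/K$ an extension of $\Sigma$-fields and
$\Gamma$ a subgroup of $\Sigma$. Let $L\supset K$ be an algebraically closed
field independent from $E$ over $K$, and let $\cF$ be a possibly empty family
of algebraically closed fields between $K$ and $L$. The field
\[
M = L\,E\prod_{F\in\cF}\ol{FE},
\]
endowed with an action of $\Gamma$ which extends the one on $E$ and stabilizes
$L$ and each $F\in\cF$, is called a {\em partial closure of $E/K$ for
$\Gamma$}. We say that $E/K$ is {\em closable} if, for every $\Gamma$ and every
such $M$, the action of $\Gamma$ extends to $\ol M$.
\end{definition}

The basic case is $\Gamma = \Sigma$, $L = K$, $\cF = \emptyset$, that is
$M = E$. This is the only case needed in Section 3.

\begin{proposition}
\label{product}
Let $\Sigma$ act on a set $I$ in such a way that any element stabilizing
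a finite subset fixes it pointwise. Let $K$ be a closed $\Sigma$-field and let
$E = \prod_{i\in I}E_i$ be a $\Sigma$-field extension, where the fields
$E_i\supset K$ are mutually independent over $K$ and
$\sigma\cdot E_i = E_{\sigma i}$. Denote by $\Sigma_i$ the stabilizer of $i$.
\begin{itemize}
\item[(i)] If each extension of $\Sigma_i$-fields $E_i/K$ is closable, then
$E/K$ is closable.
\item[(ii)] If all $\Sigma_i$ are trivial and $M$ is a partial closure
of $E/K$, then any two extensions of the action to $\ol M$ are conjugate
by an automorphism of $\ol M$ over $M$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma,L,\cF,M$ be as in Definition \ref{closable}. For a finite
set $J\subset I$ put
\[
E_J = \prod_{i\in J}E_i,\quad A_J = \ol{LE_J},\quad
N_J = \prod_{F\in\cF}\ol{FE_J},\quad M_J = LE_JN_J,
\]
where an empty product is $K$. Then $M$ and $\ol M$ are the directed unions
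of the $M_J$ and of the $A_J$. To prove (i) we construct, by induction on $|J|$,
isomorphisms $\gamma_J:A_J\to A_{\gamma J}$ for all $\gamma\in\Gamma$. We require
that $\gamma_J$ agrees with $\gamma$ on $M_J$ and with $\gamma_{J'}$ on $A_{J'}$
for $J'\subset J$, and that $(\gamma\delta)_J = \gamma_{\delta J}\delta_J$.
For $J = \emptyset$ we take the given action on $L$.

Let $J = \{i_1,\ldots,i_p\}$ and $B_J = M_J\prod_q A_{J\setminus\{i_q\}}$.
We claim that $\gamma|_{M_J}$ and the maps $\gamma_{J\setminus\{i_q\}}$ have
a common extension $B_J\to B_{\gamma J}$. If $p = 1$ then $B_J = M_J$.
If $p\geq 2$ then $B_J$ is obtained from $N_J$ by adjoining the fields
$A_{J\setminus\{i_q\}}$ for $q = 1,\ldots,p$. At step $q$ apply Lemma
\ref{disjoint} to $A_{J\setminus\{i_q\}}$, $E_{i_q}$ and the family formed
by the fields
\[
\ol{FE_{J\setminus\{i_q\}}}\quad (F\in\cF),\qquad
A_{J\setminus\{i_q,i_r\}}\quad (r < q).
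\]
(If the family is empty there is nothing to glue.) The lemma says that
$A_{J\setminus\{i_q\}}$ is linearly disjoint from the field already constructed,
over the compositum of this family. The two maps agree on each member of the
family by induction, so they glue. This proves the claim. The resulting maps
on the fields $B_J$ satisfy the composition rule, because they do so
on generators.

Now choose one set $J$ in each $\Gamma$-orbit of $p$-element sets, and let
$i\in J$. The stabilizer $\Gamma_J$ fixes $J$ pointwise. Hence $B_J$ is a partial
closure of $E_i/K$ for $\Gamma_J\subset\Sigma_i$, defined by the field
$A_{J\setminus\{i\}}$ and its subfields $\ol{FE_{J\setminus\{i\}}}$ and
$A_{J\setminus\{i,i'\}}$, $i'\in J\setminus\{i\}$. By hypothesis the action
of $\Gamma_J$ extends to $\ol{B_J} = A_J$. Choose representatives $\rho$ of the
cosets $\Gamma/\Gamma_J$, including 1, and for $\rho\neq 1$ extend
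$B_J\to B_{\rho J}$ in any way to an isomorphism $\rho_J:A_J\to A_{\rho J}$.
If $\gamma\rho = \rho'h$ with $\rho'$ a representative and $h\in\Gamma_J$, put
$\gamma_{\rho J} = \rho'_Jh_J\rho_J^{-1}$. These maps have the required
properties.

For (ii), denote the two actions by $\cdot$ and $*$. We construct compatible
automorphisms $\varphi_J$ of $A_J$ over $M_J$ such that
\[
\varphi_{\gamma J}(\gamma\cdot a) = \gamma*\varphi_J(a)\qquad
(\gamma\in\Gamma,\ a\in A_J).
\]
Start with $\varphi_\emptyset = id$. For one non-empty $J$ in each orbit,
glue as above the identity of $M_J$ and the maps $\varphi_{J\setminus\{i\}}$,
and extend the result from $B_J$ to $A_J$. Since $\Gamma_J$ is trivial,
the displayed formula defines $\varphi_{\gamma J}$ on the rest of the orbit.
These maps are compatible with those for smaller sets, which satisfy the same
formula. Their union is the required automorphism.
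\end{proof}

\begin{theorem}
\label{free}
Let $\Sigma$ be torsion-free, $K$ a closed $\Sigma$-field and
$E = K(X\times\Sigma)$. Then $E/K$ is closable. For any partial closure $M$,
and in particular for $M = E$, the extension of the action to $\ol M$ is unique
up to conjugation over $M$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{product} to $I = X\times\Sigma$ and the fields
$K(x(\sigma))$. An element stabilizing a non-empty finite subset of $I$ has
finite order, so it is the identity. For the trivial group every extension
is closable.
\end{proof}

\begin{corollary}
\label{extend}
Let $M$ be a partial closure for $\Gamma$ of the extension in Theorem
\ref{free}. Let $\theta$ be an automorphism of $\Gamma$ and $t:M\to M'$ a field
isomorphism onto a $\Gamma$-field such that
$t(\gamma\cdot a) = \theta(\gamma)\cdot t(a)$. Suppose that the actions have been
extended, in any way, to $\ol M$ and $\ol{M'}$. Then $t$ extends to
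an isomorphism $\ol M\to\ol{M'}$ satisfying the same identity.
\end{corollary}

\begin{proof}
Take any extension $t_0:\ol M\to\ol{M'}$. Then
$\gamma*a = t_0^{-1}(\theta(\gamma)\cdot t_0(a))$ is a second extension to $\ol M$
of the action on $M$. Let $\varphi$ be an automorphism over $M$ with
$\varphi(\gamma\cdot a) = \gamma*\varphi(a)$. The required map is $t_0\varphi$.
\end{proof}


\section{Partial difference equations}

In this section $\Sigma\approx\Z^d$ is freely generated by commuting elements
$\sigma_1,\ldots,\sigma_d$, and $\Sigma^+\approx\N^d$ is the monoid that they
generate. We start with systems in the unknowns $X = \{x_1,\ldots,x_n\}$.

\begin{theorem}
\label{square}
Let $K$ be a closed $\Sigma$-field and $S\subset\Sigma$ a finite set. Let
$\lambda:\Sigma\to\Z$ be an epimorphism which attains its maximum on $S$ only
at $u$ and its minimum only at $v\neq u$, and put $m = \lambda(u) - \lambda(v)$.
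Let $V$ be an irreducible $K$-variety of codimension $n$ in the affine space with
coordinates $X\times S$. Assume that the projection of $V$ forgetting the
coordinates $X\times\{u\}$ is dominant, and likewise for $v$. Then there are
a closed $\Sigma$-field $\Omega\supset K$ and $\eta\in\Omega^n$ such that
\begin{itemize}
\item[(i)] $(s\cdot\eta)_{s\in S}$ is a generic point of $V$ over $K$;
\item[(ii)] for each $a\in\Z$, the elements $\sigma\cdot\eta_i$ with
$a\leq\lambda(\sigma) < a + m$ form a transcendence basis of $\Omega/K$.
\end{itemize}
\end{theorem}

\begin{proof}
By shifting the unknowns we may assume $\lambda(v) = 0$. Put $H = \ker\lambda$
and fix $\tau$ with $\lambda(\tau) = 1$, so that
$\Sigma = H\times\langle\tau\rangle$. For $0\leq\lambda(\sigma) < m$ let
$\eta_\sigma$ be the tuple of variables $(x_i(\sigma))_i$, and let $E$ be the
field that these tuples generate over $K$. The group $H$ permutes the variables
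freely. By Theorem \ref{free} its action extends to $\Omega = \ol E$.

Both projections of $V$ are dominant and generically finite. Hence there is
$\eta_u\in\Omega^n$ such that $(\eta_s)_{s\in S}$ is a generic point of $V$.
Define $\eta_{hu} = h\cdot\eta_u$ for $h\in H$. Then $(\eta_{hs})_{s\in S}$ is
a generic point of the conjugate variety $h\cdot V$, and so $\eta_{hv}$ is
algebraic over $K$ and the $\eta_{hs}$ with $s\neq v$. Therefore $\Omega$ is also
the algebraic closure of
\[
E' = K(\eta_\sigma\mid 1\leq\lambda(\sigma)\leq m).
\]
The generators of $E'$ are independent over $K$. Indeed, let $D\subset H$ be
finite and let $Z$ be a finite set of elements with $0 < \lambda < m$ containing
$D(S\setminus\{u,v\})$. The coordinates indexed by $Z\cup Dv$ are independent,
and they are algebraic over $K$ and those indexed by $Z\cup Du$. The two sets
have the same size, so the latter coordinates are independent too.

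Thus the action of $\tau$ on $K$ and the rule
$\eta_\sigma\mapsto\eta_{\tau\sigma}$ define an isomorphism $E\to E'$ which
commutes with $H$. By Corollary \ref{extend} it extends to an automorphism
of $\Omega$ commuting with $H$. This makes $\Omega$ a $\Sigma$-field.
If $\eta$ is the tuple indexed by the identity, then
$\sigma\cdot\eta = \eta_\sigma$ whenever $0\leq\lambda(\sigma)\leq m$. We obtain
(i), and (ii) for $a = 0$. The other values of $a$ follow by applying $\tau^a$.
\end{proof}

A {\em difference field} is a field on which the monoid $\Sigma^+$ acts
by endomorphisms. If $\eta$ is a tuple in a difference field extension of $k$,
we denote by $\fp(\eta)\subset k[X\times\Sigma^+]$ the ideal of polynomials
vanishing at $\eta$. It is prime, and it contains a polynomial if and only if
it contains any given shift of it. One calls $\eta$ a {\em proper specialization}
of $\xi$ if $\fp(\xi)\subsetneq\fp(\eta)$.

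\begin{theorem}[Existence theorem]
\label{main}
Let $k$ be a difference field whose operators extend to commuting endomorphisms
of $\ol k$. Let $f\in k[X\times\Sigma^+]$ be an irreducible polynomial in which
some $x_1(\sigma)$ occurs. Then $f$ has a zero $\eta = (\eta_1,\ldots,\eta_n)$
in a closed $\Sigma$-field extension of $k$ such that
\begin{itemize}
\item[(i)] the elements $\sigma\cdot\eta_i$ with $i\geq 2$ are independent over $k$;
\item[(ii)] any polynomial in the variables of $f$ which vanishes at $\eta$
is a multiple of $f$;
\item[(iii)] $\eta$ is not a proper specialization of any zero of $f$ in
a difference field extension of $k$.
\end{itemize}
\end{theorem}

\begin{proof}
The direct limit $K_0$ of $\ol k\to\ol k\to\cdots$ along $\sigma_1\cdots\sigma_d$
is a closed $\Sigma$-field. By Theorem \ref{free} the algebraic closure $K$ of
$K_0(\{x_2,\ldots,x_n\}\times\Sigma)$ is a $\Sigma$-field too. We take
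$\eta_i = x_i(1)\in K$ for $i\geq 2$, so that (i) holds.

Let $S$ be the set of all $\sigma$ such that $x_1(\sigma)$ occurs in $f$.
By Gauss's lemma $f$ is irreducible over
$k' = k(\{x_2,\ldots,x_n\}\times\Sigma^+)$. Its irreducible factors over $K$ are,
up to scalars, defined over $\ol{k'}$ and conjugate over $k'$. Hence each
of them involves all the variables $x_1(s)$, $s\in S$. Fix such a factor $f_1$
and an epimorphism $\lambda:\Sigma\to\Z$ which is injective on $S$. Let $u$ and
$v$ be the points of $S$ where $\lambda$ is largest and smallest, and
$m = \lambda(u) - \lambda(v)$. If $|S| > 1$, let $\eta_1$ be given by Theorem
\ref{square} for the hypersurface $f_1 = 0$. If $|S| = 1$, then $m = 0$ and
$f_1$ has a zero $\eta_1\in K$. In both cases $(s\cdot\eta_1)_{s\in S}$ is a zero
of $f$ of transcendence degree $|S| - 1$ over $k'$. Its ideal over $k'$ is
therefore generated by $f$, and (ii) follows by Gauss's lemma.

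Let $\xi$ be a zero of $f$ with $\fp(\xi)\subset\fp(\eta)$ and let
$g\in\fp(\eta)$. We have to show that $g\in\fp(\xi)$. Choose $a$ such that
$\lambda(\sigma)\geq a$ for all $x_1(\sigma)$ occurring in $g$. These $\sigma$
belong to a finite set $W$, on which $\lambda\geq a$, such that
\[
wu^{-1}S\subset W\quad\mbox{for all $w\in W$ with }\lambda(w)\geq a + m.
\]
Indeed, the points of $wu^{-1}S$ other than $w$ satisfy
$a\leq\lambda < \lambda(w)$, so the process of adding them stops. Replacing
$g$ and $W$ by suitable shifts and changing $a$ accordingly, we may assume that
$W$ and $Wu^{-1}$ lie in $\Sigma^+$. Let $R$ be the polynomial ring over $k$
in the variables $x_1(w)$, $w\in W$, and in those $x_i(\sigma)$, $i\geq 2$, which
occur in $g$ or in some $wu^{-1}\cdot f$. Call a variable of $R$ {\em bound}
if it is $x_1(w)$ with $\lambda(w)\geq a + m$.

The variables which are not bound are independent at $\eta$. By (ii), the
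leading coefficient of $wu^{-1}\cdot f$ in $x_1(w)$ does not vanish at $\eta$,
hence not at $\xi$. By induction on $\lambda(w)$, the values at $\xi$ of the bound
variables are algebraic over the values of the others. Therefore
\[
\dim R/(\fp(\xi)\cap R)\leq\dim R/(\fp(\eta)\cap R).
\]
The first prime is contained in the second, so they are equal and
$g\in\fp(\xi)$.
\end{proof}

The hypothesis on $k$ is necessary for the solvability of all irreducible
polynomials, for any $d$ \cite{Be}. It holds of course when $k$ is algebraically
closed, and when the operators act trivially on $k$.


\section{Generic zeros}

In this section and in the next one $\Sigma$ is a locally indicable group.
Such a group need not have a homomorphism to $\Z$ that singles out a point
of a given finite set. A new layer of the solution is then no longer algebraic
over the previous ones, and we need a notion of genericity suited to induction.

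By a theorem of Brodski\u{\i} \cite{Br}, $\Sigma$ has a left-invariant total
ordering which is Conradian. By \cite{Con}, this implies that the smallest convex
subgroup containing an element $\gamma\neq 1$ has a homomorphism to $\R$ which
is non-zero at $\gamma$ (see \cite{DNR} for both results). The convex subgroups
form a chain, and the left cosets of each of them are totally ordered. Since
finitely generated subgroups of $\R$ are free abelian, we obtain the following.

\begin{lemma}
\label{conrad}
Let $S\subset\Sigma$ be finite, $1\in S$ and $|S| > 1$. There is a subgroup
$C\supset S$ such that $\Sigma/C$ has a $\Sigma$-invariant total ordering and
each finitely generated group $C'$ with $S\subset C'\subset C$ has
an epimorphism to $\Z$ which is not constant on $S$.
\end{lemma}

By inversion, $\Sigma$ has also a right-invariant ordering. Let $D,T$ be
non-empty finite sets and let $\sigma$ be the largest or the smallest element
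of $D$ for this ordering. Looking at the largest or the smallest element of $DT$,
one sees that
\begin{equation}
\label{unique}
\sigma T\not\subset(D\setminus\{\sigma\})T.
\end{equation}

Fix a closed $\Sigma$-field $K$ and an irreducible polynomial
$f\in K[\{x\}\times\Sigma]$, and let $S$ be the set of indices of its variables.
For $W\subset\Sigma$ put $\Eq(W) = \{\sigma\mid\sigma S\subset W\}$. We consider
families $\eta_W = (\eta_\sigma)_{\sigma\in W}$ in a field extension of $K$.
A family is a {\em generic point} of a system of polynomials over a field
if its ideal of relations is a minimal prime over the ideal of the system.

\begin{definition}
We call $\eta$ {\em generic on $W$} if
\begin{itemize}
\item[(a)] $\eta_W$ is a generic point over $K$ of the system
$\{\sigma\cdot f\mid\sigma\in\Eq(W)\}$;
\item[(b)] for $\sigma\in\Eq(W)$, each proper subfamily of $\eta_{\sigma S}$ is
independent over $K$.
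\end{itemize}
An element $\eta$ of a $\Sigma$-field extension is a {\em generic zero} of $f$
if the family $\eta_\sigma = \sigma\cdot\eta$ is generic on $\Sigma$.

For $W\subset W'$ we write $W\leq W'$ if every non-empty finite set
$D\subset\Eq(W')\setminus\Eq(W)$ contains an element $\sigma$ such that
$\sigma S\not\subset W\cup(D\setminus\{\sigma\})S$.
\end{definition}

A prime ideal is minimal if and only if its elements are nilpotent in the local
ring. It follows that $\eta$ is generic on $\Sigma$ as soon as every finite
set is contained in a set on which $\eta$ is generic.

\begin{lemma}
\label{flat}
Let $W\leq W'$ and let $\eta_{W'}$ satisfy the equations indexed by $\Eq(W')$ and
condition (b). Then $\eta$ is generic on $W'$ if and only if it is generic on $W$
and $\eta_{W'\setminus W}$ is a generic point over $K(\eta_W)$ of the equations
indexed by $\Eq(W')\setminus\Eq(W)$.
\end{lemma}

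\begin{proof}
Let $O\to O'$ be the homomorphism between the local rings at $\eta$ of the two
systems. We claim that it is flat. By a direct limit, it suffices to consider
the local ring of $O[x(z)\mid z\in Z]/(\sigma\cdot f\mid\sigma\in D)$, where
$D\subset\Eq(W')\setminus\Eq(W)$ is finite and
$DS\setminus W\subset Z\subset W'\setminus W$. If $D\neq\emptyset$, some
$\sigma\cdot f$ contains a variable $x(z)$, $z\in Z$, which occurs in no other
equation. By (b) its leading coefficient in this variable is invertible
at $\eta$. Adjoining $x(z)$ subject to this equation gives therefore a free
module, and the claim follows by induction on $|D|$.

A flat local homomorphism is surjective on spectra. Hence $O'$ has only one prime
if and only if the same holds for $O$ and for the closed fibre. This is the
statement.
\end{proof}

\begin{lemma}
\label{base}
Let $k\subset k'$ be fields and let $\xi$ be a zero, in an extension of $k'$,
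of a system of polynomials over $k$. Then $\xi$ is a generic point over $k'$
if and only if it is a generic point over $k$ and $k(\xi)$ is independent from
$k'$ over $k$.
\end{lemma}

\begin{proof}
Again the homomorphism of local rings is flat. Its closed fibre is a local ring
of $k(\xi)\otimes_k k'$. If $T$ is a transcendence basis of $k(\xi)/k$, this
tensor product is flat and integral over the domain $k(T)\otimes_k k'$. So a prime
is minimal exactly when it lies over zero, which means that $T$ remains
independent over $k'$.
\end{proof}

\begin{lemma}
\label{cosets}
Let $C\supset S$ be a subgroup. A family $\eta$ is generic on $\Sigma$ if and only
if it is generic on each coset $\sigma C$ and the fields $K(\eta_{\sigma C})$
are mutually independent over $K$.
\end{lemma}

\begin{proof}
Each equation involves only one coset. By (\ref{unique}) we have $W\leq W'$ for
any unions of cosets $W\subset W'$. Thus $\eta$ is generic on $\Sigma$ if and only
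if it is generic on all finite unions of cosets. Add one coset at a time and use
Lemmas \ref{flat} and \ref{base}.
\end{proof}

Suppose now that $\lambda:\Sigma\to\Z$ is an epimorphism which is not constant
on $S$. Replacing $f$ by a shift, we assume that $\min\lambda(S) = 0$, and we put
$m = \max\lambda(S)\geq 1$. Let $H = \ker\lambda$ and fix $\tau$ with
$\lambda(\tau) = 1$. The sets $\lambda^{-1}(j) = H\tau^j$ are called {\em layers}.
We write
\[
[a,b] = \{\sigma\mid a\leq\lambda(\sigma)\leq b\},\qquad
E_{a,b} = K(\eta_{[a,b]}),\qquad \Omega_{a,b} = \ol{E_{a,b}}.
\]

\begin{proposition}
\label{layers}
With these notations, the following statements hold.
\begin{itemize}
\item[(i)] A family which is generic on a union $W'$ of consecutive layers
is generic on each $[a,b]\subset W'$. In particular, any $m$ consecutive layers
of it are independent over $K$.
\item[(ii)] Let $j\geq a + m$. A family is generic on $[a,j]$ if and only if it is
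generic on $[a,j-1]$ and on $[j-m,j]$, and $E_{a,j-1}$ is independent from
$E_{j-m,j}$ over $E_{j-m,j-1}$.
\item[(iii)] Let $\eta_{[j-m,j]}$ lie in a closed $H$-field extension of $K$, with
$h\cdot\eta_\sigma = \eta_{h\sigma}$, and let $\eta_{[j-m,j-1]}$ be independent
over $K$. Let $g$ be obtained from $\tau^{j-m}\cdot f$ by substituting
$\eta_{[j-m,j-1]}$ and renaming $x(h\tau^j)$ as $x(h)$. Then $\eta$ is generic
on $[j-m,j]$ if and only if $\eta_{\tau^j}$ is a generic zero, for the group $H$,
of an irreducible factor of $g$ over $\Omega_{j-m,j-1}$. Such a factor has fewer
variables than $f$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{flat} it suffices to check that $[a,b]\leq W'$. Let $D$ be as
in the definition. If $\lambda(\sigma) + m > b$ for some $\sigma\in D$, apply
(\ref{unique}) to the highest layers of $D$ and of $S$. Otherwise $\lambda < a$
on $D$, and we use the lowest layers. For the last assertion, note that
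$\Eq([a,a+m-1])$ is empty.

(ii) Let $\cS$ be the system of the $\sigma\cdot f$ with $\lambda(\sigma) = j - m$,
regarded as equations for the layer $j$. Both sides of the equivalence imply the
equations and condition (b) on $[a,j]$, and genericity on $[a,j-1]$. Given these,
Lemma \ref{flat} says that $\eta$ is generic on $[a,j]$, respectively on $[j-m,j]$,
if and only if the layer $j$ is a generic point of $\cS$ over $E_{a,j-1}$,
respectively over $E_{j-m,j-1}$. Now apply Lemma \ref{base}.

(iii) To simplify notations let $j = m$, and put $K' = \Omega_{0,m-1}$ and
$T = S\cap\lambda^{-1}(m)$. The polynomial $g$ is irreducible over $E_{0,m-1}$.
Its factors over $K'$ are conjugate, so each of them has exactly $|T| < |S|$
variables.

Assume that $\eta$ is generic on $[0,m]$. Then $\eta_{\tau^m}$ is a zero of some
irreducible factor $g_1$. By Lemmas \ref{flat} and \ref{base}, the ideal of the
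layer $m$ over $K'$ is minimal over $(H\cdot g)$, and hence over the larger ideal
$(H\cdot g_1)$. To check (b), put $W = [0,m-1]\cup S$, so that $\Eq(W) = \{1\}$.
If $D\subset H\setminus\{1\}$ is finite and non-empty, one of the two extreme
elements of $D\cup\{1\}$ lies in $D$. By (\ref{unique}) we obtain $W\leq[0,m]$.
Thus the ideal of $\eta_W$ is generated by $f$, and the proper subfamilies
of $\eta_T$ are independent over $K'$.

Conversely, let $\eta_{\tau^m}$ be a generic zero of $g_1$. Then $\eta_S$ has
transcendence degree $|S| - 1$ over $K$, so its ideal is generated by $f$. This
gives (b) for $\sigma = 1$, and then for all $\sigma\in H$. The irreducible factors
of $g$ not proportional to $g_1$ do not vanish at $\eta$. Hence $(H\cdot g)$ and
$(H\cdot g_1)$ have the same radical in the local ring at $\eta$, and (a) follows
from Lemmas \ref{base} and \ref{flat}.
\end{proof}

The last lemma will allow us to take limits of generic zeros. It concerns only
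the group $\Sigma$ and the set $S$.

\begin{lemma}
\label{finite}
Every finite set $U\subset\Sigma$ is contained in a finite set $W\leq\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $|S| = 1$ take $W = U$. Otherwise we may assume
$1\in S$. Note that $\emptyset\leq\Sigma$ by (\ref{unique}). Treating separately
the left cosets of $\langle S\rangle$ which meet $U$, we reduce to
$\Sigma = \langle S\rangle$. Then an epimorphism $\lambda$ as above exists. Normalize
$S$ as above, put $T = S\cap\lambda^{-1}(m)$ and let $U\subset[a,b]$.

For $j = b,b-1,\ldots,a+m$ we do the following. The sets $\sigma T$ with
$\lambda(\sigma) = j - m$ are the $H$-translates of a subset of the layer
$H\tau^j$. Using the induction hypothesis for $H$ and these translates, enlarge
$U\cap H\tau^j$ to a finite set $W_j\leq H\tau^j$. Then add to $U$ the finitely many
sets $\sigma S$ with $\sigma T\subset W_j$. This changes only the layers
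$a,\ldots,j-1$. Let $W$ be the final set, and put $W_j = \emptyset$ for $j > b$.

Let $D$ be a non-empty finite set disjoint from $\Eq(W)$, and
$j = \max\lambda(D) + m$. If $j\geq a + m$, no element $\sigma$ of the highest layer
of $D$ has $\sigma T\subset W_j$, and the choice of $W_j$ provides the required
point in the layer $j$. If $j < a + m$, apply (\ref{unique}) to the lowest layers
of $D$ and $S$.
\end{proof}


\section{Locally indicable groups of operators}

We use two limit constructions. First, let
$\Gamma = \Delta\rtimes\langle t\rangle$ with $t$ of infinite order, and let $A$ be
a closed $\Delta$-field with an endomorphism $t$ such that
\begin{equation}
\label{semi}
t(\delta\cdot a) = (t\delta t^{-1})\cdot t(a)\qquad(\delta\in\Delta).
\end{equation}
Then the direct limit of $A\to A\to\cdots$ along $t$ is a closed $\Gamma$-field.

Second, let a $\Gamma$-field $M$ and the group $\Gamma$ be directed unions
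of subfields $M_\alpha$ and of subgroups $\Gamma_\alpha$ stabilizing $M_\alpha$.
If the action of $\Gamma_\alpha$ extends to $\ol{M_\alpha}$ for each $\alpha$, then
the action of $\Gamma$ extends to $\ol M$. Indeed, take an ultrafilter containing
all the sets $\{\alpha\mid\alpha\geq\alpha_0\}$. The ultraproduct of the
$\ol{M_\alpha}$ is a closed $\Gamma$-field containing $M$, and the algebraic closure
of $M$ in it is stable. We refer to this fact as {\em compactness}.

\begin{proposition}
\label{onerel}
Let $K\subset\Omega$ be closed $\Sigma$-fields, where $\Omega$ is algebraic over
$K(\Sigma\cdot\eta)$ and $\eta$ is a generic zero of an irreducible polynomial
$f\in K[\{x\}\times\Sigma]$. Then $\Omega/K$ is closable.
\end{proposition}

\begin{proof}
We use induction on $|S|$, for all locally indicable groups at once. If $|S| = 1$
then $\Omega = K$ and all partial closures are algebraically closed. Let $|S| > 1$.

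{\em Step 1.} Assume that there is an epimorphism $\lambda:\Sigma\to\Z$ which is not
constant on $S$, and use the notations of Section 4. By Proposition
\ref{layers}(iii) and the induction hypothesis, each extension of $H$-fields
$\Omega_{j-m,j}/\Omega_{j-m,j-1}$ is closable.

Let $\Gamma,L,\cF,M$ define a partial closure of $\Omega/K$. We may add $K$ to $\cF$
without changing $M$. Put $\Delta = \Gamma\cap H$ and
\[
A_{a,b} = \ol{L\Omega_{a,b}},\qquad N_{a,b} = \prod_{F\in\cF}\ol{F\Omega_{a,b}},
\qquad M_{a,b} = LN_{a,b}.
\]
Since $L$ is independent from $\Omega$ over $K$, Lemma \ref{disjoint} with base
field $\Omega_{a,b}$ gives
\begin{itemize}
\item[($\alpha$)] if $[a,b]\subset[a',b']$, then $A_{a,b}$ and $N_{a',b'}$ are
linearly disjoint over $N_{a,b}$.
\end{itemize}
By Proposition \ref{layers}(ii), for $a\leq j - m$ the field $\Omega_{j-m,j}$
is independent from $A_{a,j-1}$ over $\Omega_{j-m,j-1}$. Apply Lemma \ref{disjoint}
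to these fields and to the family formed by $A_{c,j-1}$ and the
$\ol{F\Omega_{a,j-1}}$. We obtain
\begin{itemize}
\item[($\beta$)] if $a\leq c\leq j - m$, then $A_{a,j-1}$ and $A_{c,j}N_{a,j}$ are
linearly disjoint over $A_{c,j-1}N_{a,j-1}$.
\end{itemize}

Call an action of $\Delta$ on $A_{a,b}$ {\em admissible} if it extends the given
action on $M_{a,b}$. The field $M_{a,a+m-1}$ is a partial closure of the purely
transcendental extension $E_{a,a+m-1}/K$, whose variables $H$ permutes freely.
So $A_{a,a+m-1}$ has an admissible action by Theorem \ref{free}. For $j\geq a + m$,
an admissible action on $A_{a,j-1}$ glues with the action on $N_{a,j}$
by ($\alpha$). The result is a partial closure of
$\Omega_{j-m,j}/\Omega_{j-m,j-1}$, and hence it extends to an admissible action
on $A_{a,j}$. Thus all the $A_{a,j}$ with $j\geq a + m - 1$ have admissible actions.
If $\Gamma = \Delta$ we conclude by compactness.

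Otherwise $\Gamma = \Delta\rtimes\langle t\rangle$ with $\lambda(t) = c\geq 1$.
For $j\geq c + m - 1$ we construct an admissible action on $A_{0,j}$ and
an isomorphism $t:A_{0,j-c}\to A_{c,j}$ which extends the given map on $M_{0,j-c}$
and satisfies (\ref{semi}). Each pair will extend the previous one.
For $j = c + m - 1$ take any admissible action, and obtain $t$ by applying
Corollary \ref{extend} to $t:M_{0,m-1}\to M_{c,c+m-1}$.

Let $j\geq c + m$ and assume the construction done for $j - 1$. By ($\alpha$) the map
$t$ on $A_{0,j-1-c}$ glues with the given one on $N_{0,j-c}$. Extend the result
to an isomorphism $t:A_{0,j-c}\to A_{c,j}$. The group $\Delta$ already acts on
$A_{0,j-c}\subset A_{0,j-1}$, so (\ref{semi}) defines an action on $A_{c,j}$. This
action is admissible and agrees with the previous one on $A_{c,j-1}$.
By ($\alpha$) it glues with the action on $N_{0,j}$, and by ($\beta$) the result
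glues with the action on $A_{0,j-1}$. The field $A_{0,j-1}A_{c,j}N_{0,j}$ is now
a partial closure of $\Omega_{j-m,j}/\Omega_{j-m,j-1}$ for $\Delta$, with the
family used in ($\beta$). Hence the action extends to $A_{0,j}$.

The union of the $A_{0,j}$ is a closed $\Delta$-field with an endomorphism $t$
satisfying (\ref{semi}). Its direct limit along $t$ is a closed $\Gamma$-field.
It is algebraic over the direct limit of $\bigcup_j M_{0,j}$, which is $M$. This
completes Step 1.

{\em Step 2.} In general, assume $1\in S$ and let $C$ be given by Lemma
\ref{conrad}. For a subgroup $C'\supset S$ put $\Omega_{C'} = \ol{K(\eta_{C'})}$.
By Lemma \ref{cosets}, $\eta$ is a generic zero of $f$ for the group $C'$. If $C'$
is a finitely generated subgroup of $C$, then $\Omega_{C'}/K$ is closable by Step 1.
A partial closure of $\Omega_C/K$ for $\Gamma\subset C$ is a directed union
of partial closures of these extensions for the groups $\Gamma\cap C'$.
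By compactness $\Omega_C/K$ is closable.

The fields $\sigma\cdot\Omega_C$, indexed by the ordered set $\Sigma/C$, are
mutually independent by Lemma \ref{cosets}. By Proposition \ref{product} their
compositum $E$ is closable over $K$. Finally, since $\Omega = \ol E$, a partial
closure of $\Omega/K$ is a partial closure of $E/K$ with $K\in\cF$.
\end{proof}

\begin{proposition}
\label{exists}
Let $K$ be a closed $\Sigma$-field. Every irreducible polynomial
$f\in K[\{x\}\times\Sigma]$ has a generic zero in a closed $\Sigma$-field extension.
\end{proposition}

\begin{proof}
Again we use induction on $|S|$. If $|S| = 1$ then $f$ is linear and its zero
in $K$ is generic. Let $|S| > 1$.

{\em Step 1.} Assume that an epimorphism $\lambda$ as in Section 4 exists. For
$j\geq m$ we construct an increasing sequence of closed $H$-fields $\Omega_{0,j}$,
with a family $\eta$ generic on $[0,j]$ such that
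$h\cdot\eta_\sigma = \eta_{h\sigma}$. We construct also compatible isomorphisms
$\tau:\Omega_{0,j-1}\to\Omega_{1,j}$ which extend $\tau$ on $K$, send $\eta_\sigma$
to $\eta_{\tau\sigma}$ and satisfy (\ref{semi}) for $H$.

Take independent variables on $[0,m-1]$ and make $\Omega_{0,m-1}$ an $H$-field
by Theorem \ref{free}. The induction hypothesis and Proposition \ref{layers}(iii)
provide $\Omega_{0,m}$ and a family which is generic on $[0,m]$. By Proposition
\ref{layers}(i) the family $\eta_{[1,m]}$ is independent. Hence $\tau$ is defined
as an isomorphism $E_{0,m-1}\to E_{1,m}$, and it extends to the algebraic closures
by Corollary \ref{extend}.

Let $j > m$ and assume the construction done for $j - 1$. Extend $\tau$ to
an isomorphism of $\Omega_{0,j-1}$ onto a field $\Omega_{1,j}$ which is independent
from $\Omega_{0,j-1}$ over $\Omega_{1,j-1}$. Use it to define the layer $j$
of $\eta$ and, through (\ref{semi}), an action of $H$ on $\Omega_{1,j}$. Then $\eta$
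is generic on $[1,j]$. By Proposition \ref{layers}(ii) and the transitivity
of independence, it is generic on $[0,j]$. The fields $\Omega_{0,j-1}$ and
$\Omega_{1,j}$ are linearly disjoint over the algebraically closed field
$\Omega_{1,j-1}$, so the two actions of $H$ glue. The compositum is a partial closure
of $\Omega_{j-m,j}/\Omega_{j-m,j-1}$, with $L = \Omega_{0,j-1}$ and
$\cF = \{\Omega_{1,j-1}\}$. By Propositions \ref{layers}(iii) and \ref{onerel} the
action extends to its algebraic closure $\Omega_{0,j}$.

The direct limit of $\bigcup_j\Omega_{0,j}$ along $\tau$ is a closed $\Sigma$-field.
In this field $\eta$ is generic on every $[a,b]$, hence on $\Sigma$.

{\em Step 2.} In general, assume $1\in S$ and let $C$ be given by Lemma
\ref{conrad}. For each finitely generated $C'$ with $S\subset C'\subset C$, Step 1
gives a closed $C'$-field with a generic zero $\eta^{C'}$. Take an ultraproduct
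as before. It is a closed $C$-field containing $K$ and an element $\eta$
represented by the $\eta^{C'}$. Let $W\leq C$ be finite. By Lemma \ref{flat},
$\eta^{C'}$ is generic on $W$ whenever $W\subset C'$. The system indexed by $\Eq(W)$
has only finitely many minimal primes. Hence one of them is the ideal
of $\eta^{C'}_W$ for almost all $C'$, and it is also the ideal of $\eta_W$. Thus $\eta$
is generic on $W$, and by Lemma \ref{finite} it is generic on $C$.

Put $\Omega_C = \ol{K(\eta_C)}$. For each representative $\rho$ of $\Sigma/C$ take
a copy $\rho\,\Omega_C$ of this field, where $a\in K$ is identified with the copy
of $\rho^{-1}\cdot a$. The tensor product of the copies over $K$ is a domain,
since $K$ is algebraically closed. The group $\Sigma$ acts on its field of fractions
$E$ by $\sigma\cdot(\rho\,b) = \rho'(\gamma\cdot b)$, where $\sigma\rho = \rho'\gamma$
with $\gamma\in C$. By Lemma \ref{cosets}, $\eta$ is a generic zero of $f$ in $E$.
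By Propositions \ref{onerel} and \ref{product} the action extends to $\ol E$.
\end{proof}

\begin{theorem}
\label{general}
Let $\Sigma$ be a locally indicable group and let $k$ be a $\Sigma$-field whose action
extends to $\ol k$. Let $X = \{x_1,\ldots,x_n\}$ and let $f\in k[X\times\Sigma]$ be
an irreducible polynomial in which some $x_1(\sigma)$ occurs. Then $f$ has a zero
$\eta$ in a closed $\Sigma$-field extension of $k$ which satisfies (i) and (ii)
of Theorem \ref{main}, and whose ideal is a minimal prime over $(\Sigma\cdot f)$.
In particular, the ideal $(\Sigma\cdot f)$ has a $\Sigma$-invariant minimal prime.
\end{theorem}

\begin{proof}
Put $k' = k(\{x_2,\ldots,x_n\}\times\Sigma)$ and $K = \ol{k'}$. By Theorem \ref{free}
the field $K$ is a closed $\Sigma$-field. Take $\eta_i = x_i(1)$ for $i\geq 2$, and
let $\eta_1$ be a generic zero of an irreducible factor $f_1$ of $f$ over $K$.
Properties (i) and (ii) follow as in the proof of Theorem \ref{main}. The factors
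of $f$ not proportional to $f_1$ do not vanish at $\eta_1$, so the shifts
of $\eta_1$ form a generic point of $\Sigma\cdot f$ over $K$. By Lemma \ref{base}
the same holds over $k'$. Since $k'[\{x_1\}\times\Sigma]$ is a localization
of $k[X\times\Sigma]$, the ideal of $\eta$ is minimal over $(\Sigma\cdot f)$.
\end{proof}


\section{Consequences and examples}

Since the solutions lie in closed fields, the existence theorem can be iterated.

\begin{corollary}
\label{fta}
Let $\Sigma$ be locally indicable, for instance $\Sigma = \Z^d$. A $\Sigma$-field $k$
has an extension $\Omega$ such that every non-constant polynomial of
$\Omega[\{x\}\times\Sigma]$ has a zero in $\Omega$ if and only if the action
of $\Sigma$ extends to $\ol k$.
\end{corollary}

\begin{proof}
Such a field $\Omega$ is algebraically closed, and the algebraic closure of $k$ in it
is stable. Conversely, let $K$ be a closed $\Sigma$-field. Well-order the non-constant
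polynomials over $K$, apply Theorem \ref{general} to an irreducible factor of each
of them in turn, and take unions at limit stages. We obtain a closed extension where
all these polynomials have zeros. Repeat this countably many times, starting from
$\ol k$, and take the union.
\end{proof}

The next example shows that Theorem \ref{free} has no analogue for intermediate
algebraic extensions. It is the reason why the layers cannot be amalgamated
arbitrarily when $d\geq 3$.

\begin{example}
\label{twist}
Let $\Sigma = \Z^2$ act trivially on $K = \mathbb C$ and let
$E = K(x(i,j)\mid i,j\in\Z)$. Adjoin square roots $y(i,j)$ of all the variables and
lift the two shifts by
\[
\sigma_1(y(i,j)) = y(i+1,j),\qquad \sigma_2(y(i,j)) = (-1)^i\,y(i,j+1).
\]
Their commutator is the involution $\varepsilon$ changing the sign of every $y(i,j)$,
and $\varepsilon$ commutes with both. Hence the fixed field $E^+$ of $\varepsilon$ is
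a $\Sigma$-field, algebraic over $E$. An extension of $E^+$ containing a square root
of $x(0,0)$ contains all the $y(i,j)$. On the field that they generate, the two
operators act as above up to a factor $\varepsilon$, so they do not commute. Thus the
equation $z^2 = x(0,0)$ has no solution in a $\Sigma$-field extension of $E^+$. The
$\Sigma$-fields $E^+$ and $\ol E$ cannot be amalgamated over $E$.
\end{example}

Some condition on the group is also needed.

\begin{example}
\label{torsion}
Let $\Sigma$ act trivially on $k$. If $\sigma\in\Sigma$ has finite order $q > 1$ and
$k$ has characteristic zero, the equation $x(\sigma) - x(1) = 1$ has no solution,
since the sum of its shifts by $1,\sigma,\ldots,\sigma^{q-1}$ reads $0 = q$. Suppose
next that $ba = 0$ for non-zero elements $a = \sum_\sigma a_\sigma\sigma$ and $b$
of the group algebra $k[\Sigma]$. Then every zero of
$\sum_\sigma a_\sigma x_1(\sigma) - x_2(1)$ satisfies $b\cdot\eta_2 = 0$, against
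property (i). So the conclusion of Theorem \ref{general} can hold only for groups
whose group algebras have no zero divisors.
\end{example}


\section{Conclusions and future directions}

For a single algebraic difference equation, the partial theory behaves like the
ordinary one in every dimension, provided that the ground field has an algebraic
closure as a difference field. The same is true for locally indicable groups
of operators. In both cases the reason is the uniqueness in Theorem \ref{free}.

Two questions are not answered here. The first is whether Theorem \ref{general} holds
for all left-orderable groups. Property (\ref{unique}) is still available for them,
but the induction through homomorphisms to $\Z$ is not. The second concerns
overdetermined systems, where obstructions like the one of Example \ref{twist}
do occur. We do not know whether there is an algorithm which decides, for $d\geq 2$,
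if a finite system over $\mathbb Q$ has a solution in a difference field. Such
an algorithm would complement the Gr\"obner bases methods of \cite{LSL,LS} with
a membership test for perfect partial difference ideals.

\end{document}
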